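\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{trm}[thm]{Terminology}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\seq}{\mathbin{\tilde{*}}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the characterization\\ of sequential measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Measuring an effect~$p$ of a von Neumann algebra, and after it an
effect~$q$, is described by the \emph{sequential product}
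$p*q=\sqrt p\,q\sqrt p$.
Gudder and Latr\'emoli\`ere~\cite{GL} characterized this operation
on~$\sB(\sH)$, and A.~and B.~Westerbaan~\cite{WW} characterized it on all
von Neumann algebras at once, by four axioms.
We give a short proof of the latter result, Theorem~\ref{thm:main} below.

To prove uniqueness, both papers first classify the candidates.
They show that on~$\sB(\sH)$ any candidate has the form
$\sqrt p\,u^*qu\sqrt p$, and then eliminate~$u$.
The later treatment in~\cite{thesis} goes through a structure theory of
pure maps.
Our observation is that no classification is needed.
From the universal properties in the axioms we retain only that
multiplication by~$p$ is a linear map~$T$ which sends the effects
\emph{onto} the interval~$[0,p]$.
Given a vector~$v$, this and one application of the symmetry axiom show that
the positive functional $a\mapsto\ip{v}{T(T(a))v}$ is supported on the line
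through~$pv$. Such a functional is determined by its value at~$1$,
and the theorem follows.

\begin{trm}
An \textbf{effect} of a von Neumann algebra~$\sA$ is an element of
$[0,1]_\sA$, where $[0,p]_\sA=\{a\in\sA: 0\le a\le p\}$.
The smallest projection above an effect~$p$ is written~$\ceil p$.
As in~\cite{WW}, a \textbf{process} is a normal completely positive linear
contraction between von Neumann algebras.
The textbook facts that we use without proof are collected in the appendix.
\end{trm}

The next two definitions are those of~\cite{WW}.

\begin{dfn}
Let $p$ be an effect of a von Neumann algebra~$\sA$.
\begin{enumerate}
\item
A \textbf{compression} of~$p$ is a process $\tilde c\colon\sC\to\sA$ with
$\tilde c(1)\le p$ such that each process $f\colon\sB\to\sA$ with
$f(1)\le p$ equals $\tilde c\circ\bar f$ for exactly one process
$\bar f\colon\sB\to\sC$.
\item
A \textbf{corner} of~$p$ is a process $\tilde\pi\colon\sA\to\sC$ with
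$\tilde\pi(p)=\tilde\pi(1)$ such that each process $g\colon\sA\to\sB$ with
$g(p)=g(1)$ equals $\bar g\circ\tilde\pi$ for exactly one process
$\bar g\colon\sC\to\sB$.
\end{enumerate}
\end{dfn}

\begin{dfn}
An \textbf{abstract sequential product} assigns to each von Neumann
algebra~$\sA$ a binary operation~$\seq$ on~$[0,1]_\sA$, in such a way that
the following hold for all~$\sA$ and all $p\in[0,1]_\sA$.
\begin{enumerate}
\item[Ax.1]
There are a corner $\tilde\pi\colon\sA\to\sC$ of~$\ceil p$ and a compression
$\tilde c\colon\sC\to\sA$ of~$p$ with
$p\seq q=\tilde c(\tilde\pi(q))$ for all effects~$q$.
\item[Ax.2]
$p\seq(p\seq q)=(p\seq p)\seq q$ for all effects~$q$.
\item[Ax.3]
$f(p\seq q)=f(p)\seq f(q)$ for all effects~$q$ and all multiplicative
processes $f\colon\sA\to\sB$.
\item[Ax.4]
For projections $e_1,e_2\in\sA$, we have $p\seq e_1\le 1-e_2$ if and only if
$p\seq e_2\le 1-e_1$.
\end{enumerate}
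\end{dfn}

\begin{thm}[Westerbaan and Westerbaan]\label{thm:main}
There is exactly one abstract sequential product, namely
$p*q=\sqrt p\,q\sqrt p$.
\end{thm}

Sections~\ref{sec:corners}--\ref{sec:existence} verify the axioms for~$*$
by known methods. The new argument is in Section~\ref{sec:uniqueness}, which
depends only on Section~\ref{sec:corners}.

\section{Corners}\label{sec:corners}

For an effect~$a$ and a projection~$e$ we have
\begin{equation}\label{eq:orth}
a\le 1-e\quad\iff\quad eae=0.
\end{equation}
Indeed, $a\le 1-e$ gives $0\le eae\le 0$. Conversely, $eae=0$ gives
$\sqrt a\,e=0$, so that $a=(1-e)a(1-e)\le 1-e$.

\begin{lem}\label{lem:support}
Let $g\colon\sA\to\sB$ be a positive linear map between von Neumann algebras,
and $e\in\sA$ a projection with $g(1-e)=0$.
Then $g(a)=g(eae)$ for all $a\in\sA$.
\end{lem}
\begin{proof}
States separate the elements of~$\sB$, so we may take $\sB=\C$.
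By Cauchy--Schwarz, $g((1-e)b)=g(b(1-e))=0$ for all $b\in\sA$.
Hence $g$ vanishes on $a-eae=(1-e)a+ea(1-e)$.
\end{proof}

\begin{prop}\label{prop:corner}
For a projection~$e$ of a von Neumann algebra~$\sA$, the map
$\pi\colon\sA\to e\sA e$, $a\mapsto eae$, is a corner of~$e$.
\end{prop}
\begin{proof}
The map~$\pi$ is a process with $\pi(e)=\pi(1)$.
If $g$ is a process with $g(e)=g(1)$, then its restriction~$\bar g$
to~$e\sA e$ is a process with $\bar g\circ\pi=g$, by Lemma~\ref{lem:support}.
There is no other, as $\pi$ is surjective.
\end{proof}

\section{Compressions}\label{sec:compressions}

The range of the following map is found by Douglas's factorization
argument~\cite{douglas}, which we spell out.
It was applied to the sequential product in~\cite[Theorem~5.1]{GG},
and division of this kind is used for compressions in~\cite{thesis}.

\begin{prop}\label{prop:compression}
Let $p$ be an effect of a von Neumann algebra~$\sA$, and put $s=\sqrt p$ and
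$e=\ceil p$. Then $c\colon e\sA e\to\sA$, $a\mapsto sas$, is a compression
of~$p$.
\end{prop}
\begin{proof}
The map~$c$ is a process which sends the unit~$e$ to~$p$.
Represent $\sA=\sA''\subseteq\sB(\sH)$.

\emph{(Order)}\
For a matrix $(a_{ij})$ over~$e\sA e$ and vectors $v_i\in\sH$,
\[
\textstyle\sum_{i,j}\ip{v_i}{c(a_{ij})v_j}
\ =\ \sum_{i,j}\ip{sv_i}{a_{ij}\,sv_j}.
\]
Since $s\sH$ is dense in~$e\sH$, it follows that
\begin{equation}\label{eq:reflect}
(c(a_{ij}))\ge0\quad\Longrightarrow\quad(a_{ij})\ge0.
\end{equation}
In particular, $c$ reflects the order and is injective.

\emph{(Range)}\
Let $b\in[0,p]_\sA$. As $\|\sqrt b\,v\|\le\|sv\|$ for all~$v$, the rule
$sv\mapsto\sqrt b\,v$ extends to a contraction~$d$ on~$\sH$ that is zero
on~$(1-e)\sH$. Any $x\in\sA'$ commutes with $s$, $\sqrt b$ and~$e$, so
$dx-xd$ is zero on~$s\sH$ and on~$(1-e)\sH$, and hence on~$\sH$.
Thus $d\in\sA''=\sA$, and $d^*d$ is an element of~$e\sA e$ with $c(d^*d)=b$.

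\emph{(Factorization)}\
Let $f\colon\sB\to\sA$ be a process with $f(1)\le p$.
The effects span~$\sB$, and $f$ sends them into~$[0,p]_\sA$, which lies in the
range of~$c$. So there is exactly one linear map
$\bar f\colon\sB\to e\sA e$ with $c\circ\bar f=f$.
By~\eqref{eq:reflect} it is completely positive and has $\bar f(1)\le e$,
so it is a contraction.
To see that it is normal, let $D\subseteq\sB$ be a directed set of
self-adjoint elements with supremum~$m$.
Then $\bar f(m)$ is an upper bound of~$\bar f(D)$.
If $a$ is any upper bound of~$\bar f(D)$, then $c(a)$ is an upper bound
of~$f(D)$. So $c(a)\ge f(m)$ by normality of~$f$, and $a\ge\bar f(m)$
by~\eqref{eq:reflect}.
\end{proof}

\section{Existence}\label{sec:existence}

\begin{prop}\label{prop:existence}
The operation $p*q=\sqrt p\,q\sqrt p$ satisfies Ax.1--Ax.4.
\end{prop}
\begin{proof}
\emph{(Ax.1)}\
Take $\pi$ and~$c$ from Propositions~\ref{prop:corner}
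and~\ref{prop:compression}, with $e=\ceil p$.
Then $c(\pi(q))=p*q$, because $\sqrt p\,e=e\sqrt p=\sqrt p$.

\emph{(Ax.2)}\ Both sides equal~$pqp$.

\emph{(Ax.3)}\
The element $f(\sqrt p)$ is positive with square~$f(p)$, so it
is~$\sqrt{f(p)}$. Now use that $f$ is multiplicative.

\emph{(Ax.4)}\
By~\eqref{eq:orth}, $p*e_1\le1-e_2$ says that
$(e_1\sqrt p\,e_2)^*(e_1\sqrt p\,e_2)=0$, that is, $e_1\sqrt p\,e_2=0$.
Taking adjoints exchanges $e_1$ and~$e_2$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

Fix an abstract sequential product~$\seq$.
By Ax.1, for each effect~$p$ of a von Neumann algebra~$\sA$ the map
$q\mapsto p\seq q$ extends to a positive linear map
$T_p=\tilde c\circ\tilde\pi\colon\sA\to\sA$.

\begin{lem}\label{lem:onto}
$T_p$ maps $[0,1]_\sA$ onto~$[0,p]_\sA$. In particular, $T_p(1)=p$.
\end{lem}
\begin{proof}
Since $T_p(1)\le\tilde c(1)\le p$, effects are mapped into~$[0,p]_\sA$.
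Let $b\in[0,p]_\sA$. The process $\C\to\sA$, $\lambda\mapsto\lambda b$,
factors through~$\tilde c$, so $b=\tilde c(x)$ for an effect~$x$ of~$\sC$.
Now $\tilde\pi$ has the same universal property as the corner~$\pi$
of~$\ceil p$ from Proposition~\ref{prop:corner}, so
$\tilde\pi=\chi\circ\pi$ for a process~$\chi$ whose inverse is a process.
Both $\pi$ and~$\chi$ map effects onto effects.
Hence $x=\tilde\pi(y)$ for an effect~$y$, and $b=T_p(y)$.
\end{proof}

\begin{lem}\label{lem:square}
$p\seq p=p^2$.
\end{lem}
\begin{proof}
By Ax.3 for the inclusion of the von Neumann subalgebra generated by $p$
and~$1$, we may assume that $\sA$ is commutative.
For a projection~$z$ the map $a\mapsto za$ is then a multiplicative process,
so Ax.3 gives $z\,T_p(1-z)=T_{zp}(0)=0$.
Likewise $(1-z)\,T_p(z)=0$. Hence
\[
T_p(z)\ =\ z\,T_p(z)\ =\ z\,T_p(1)\ =\ zp.
\]
The projections span a norm dense subspace and $T_p$ is bounded,
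so $T_p(a)=ap$ for all $a\in\sA$.
\end{proof}

\begin{prop}\label{prop:uniqueness}
We have $p\seq q=\sqrt p\,q\sqrt p$ for all effects $p,q$ of any von Neumann
algebra~$\sA$.
\end{prop}
\begin{proof}
By Ax.3 for an inclusion $\sA\subseteq\sB(\sH)$, we may assume that
$\sA=\sB(\sH)$. Write $T=T_p$ and $s=\sqrt p$.
By Ax.2 and Lemma~\ref{lem:square} we have $p^2\seq q=T^2(q)$.
Since every effect is the square of an effect, it suffices to show that
$T^2(q)=pqp$.

Fix $v\in\sH$. Let $k$ and~$e$ be the projections onto $\C\,sv$
and~$\C\,pv$ respectively (these spaces may be zero), and consider the
positive functional
\[
\omega(a)\ =\ \ip{v}{T^2(a)v}.
\]

\emph{($\omega$ vanishes on $1-e$)}\
Since $0\le sks\le p$, Lemma~\ref{lem:onto} gives an effect~$y$ with
$T(y)=sks$. Let $z$ be the spectral projection of~$y$ for~$[\frac12,1]$,
so that
\[
z\le 2y\qquad\text{and}\qquad 1-z\le 2(1-y).
\]
Then $0\le T(z)\le 2\,sks$, and the range of~$sks$ lies in~$\C\,pv$.
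So $(1-e)T(z)(1-e)=0$, which by~\eqref{eq:orth} means that $T(z)\le e$.
Now Ax.4, for the projections $z$ and $1-e$, yields
\[
T(1-e)\ \le\ 1-z\ \le\ 2(1-y).
\]
Applying~$T$, we obtain
\[
T^2(1-e)\ \le\ 2(p-sks)\ =\ 2\,s(1-k)s.
\]
As $(1-k)sv=0$, we conclude that $\omega(1-e)=0$.

\emph{($\omega$ is given by the vector $pv$)}\
We have $T^2(1)=T(p)=p^2$, and so $\omega(e)=\omega(1)=\|pv\|^2$.
Since $e$ has rank at most one, $eqe=\lambda e$ for a scalar~$\lambda$.
By Lemma~\ref{lem:support},
\[
\ip{v}{T^2(q)v}\ =\ \omega(eqe)\ =\ \lambda\|pv\|^2
\ =\ \ip{pv}{eqe\,pv}\ =\ \ip{v}{pqp\,v}.
\]
This holds for every $v\in\sH$, so $T^2(q)=pqp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:existence} and~\ref{prop:uniqueness}.
\end{proof}

\section*{Remarks}

\begin{rem}
Here is how the argument relates to earlier ones.
The uniqueness proof of~\cite{WW} (see also~\cite[Theorem~110]{effectus})
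rests on the following steps, none of which occurs in
Section~\ref{sec:uniqueness}.
\begin{enumerate}
\item
The given compression is identified with the concrete one.
\item
Invertible processes are shown to be $*$-isomorphisms, by way of a theorem of
Gardner.
\item
The resulting automorphism of a type~I factor is implemented by a
unitary~$u$, by a theorem of Kaplansky.
\item
A lemma on pointwise proportional linear maps is used to show that $u$
commutes with~$p$ and that $u^2$ is a scalar.
\end{enumerate}
In~\cite{GL} the operator~$u$ comes instead from Davies's classification of
pure positive maps.
The thesis~\cite[\S106]{thesis} proves a variant for a single von Neumann
algebra, in which the existence of square roots for~$\seq$ takes the place of
Ax.3. It is deduced from the classification of $\diamond$-positive
maps~\cite[105\,V]{thesis}, which we do not need.
We do not reprove that variant, nor the characterizations by other axioms
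in~\cite{wetering}.

Several ideas are inherited.
Computing $p^2\seq q$ first and then taking a square root is due
to~\cite{GL}.
The reduction to~$\sB(\sH)$ and the use of rank one projections with Ax.4 are
from~\cite{WW}, and Sections~\ref{sec:corners} and~\ref{sec:existence}
shorten arguments given there.
Reading Ax.4 as a statement about supports is the viewpoint
of~\cite{thesis}.
Lemma~\ref{lem:square} resembles the treatment of direct products
in~\cite[Theorem~4.6]{GG}.
\end{rem}

\begin{rem}
The proof gives more than Theorem~\ref{thm:main}.
Uniqueness still holds when Ax.1 is weakened to the following condition,
since nothing else about~$T_p$ was taken from Ax.1.
\begin{enumerate}
\item[Ax.1$'$]
The map $q\mapsto p\seq q$ is the restriction of a linear map, and its image
is~$[0,p]_\sA$.
\end{enumerate}
Thus normality, complete positivity and the factorization in Ax.1 all follow
from Ax.1$'$ and Ax.2--Ax.4.
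That each effect below~$p$ has the form $p\seq q$ is one of the conditions by
which Gudder and Greechie define sequentially ordered
algebras~\cite[\S5]{GG}.
\end{rem}

\begin{rem}
Lemma~\ref{lem:square} fails without Ax.3.
Call an effect $p=(\lambda,\mu)$ of~$\C^2$ \emph{exceptional} if
$\lambda\ne\mu$ and $\lambda\mu\ne0$, and let $\sigma$ exchange the two
coordinates. Put $p\seq q=p\,\sigma(q)$ for exceptional~$p$, and
$p\seq q=p*q$ for all other effects of~$\C^2$ and on all other algebras.

Let $p$ be exceptional. Ax.1 holds because $\sigma$ is a corner of
$\ceil p=1$. The effect $p\seq p=(\lambda\mu,\lambda\mu)$ is not exceptional,
so both sides of Ax.2 equal~$\lambda\mu q$.
Both sides of Ax.4 say that $\sigma(e_1)e_2=0$.
If $p$ is not exceptional, then neither is~$p^2$, and these three axioms hold
by Proposition~\ref{prop:existence}.
But $p\seq p\ne p^2$ for exceptional~$p$.
So Ax.1, Ax.2 and Ax.4 do not imply Ax.3, which answers the problem posed at
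the end of the remarks in~\cite{WW}.
\end{rem}

\begin{thebibliography}{CJWW15}

\bibitem[CJWW15]{effectus}
K.~Cho, B.~Jacobs, B.~Westerbaan and A.~Westerbaan,
\emph{An introduction to effectus theory}, arXiv:1512.05813.

\bibitem[Dou66]{douglas}
R.~G. Douglas,
\emph{On majorization, factorization, and range inclusion of operators on
Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem[GG05]{GG}
S.~Gudder and R.~Greechie,
\emph{Uniqueness and order in sequential effect algebras},
Internat. J. Theoret. Phys. \textbf{44} (2005), 755--770; arXiv:math/0211033.

\bibitem[GL08]{GL}
S.~Gudder and F.~Latr\'emoli\`ere,
\emph{Characterization of the sequential product on quantum effects},
J. Math. Phys. \textbf{49} (2008), 052106; arXiv:0803.3867.

\bibitem[Pau02]{paulsen}
V.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras},
Cambridge University Press, 2002.

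\bibitem[Tak79]{takesaki}
M.~Takesaki, \emph{Theory of Operator Algebras~I}, Springer, 1979.

\bibitem[Wes19]{thesis}
A.~Westerbaan, \emph{The Category of Von Neumann Algebras},
Ph.D. thesis, Radboud University, 2019; arXiv:1804.02203.

\bibitem[Wet18]{wetering}
J.~van de Wetering,
\emph{Three characterisations of the sequential product},
J. Math. Phys. \textbf{59} (2018), 082202; arXiv:1803.08453.

\bibitem[WW16]{WW}
A.~Westerbaan and B.~Westerbaan,
\emph{A universal property for sequential measurement},
J. Math. Phys. \textbf{57} (2016), 092203; arXiv:1603.00410.

\end{thebibliography}

\appendix
\section{Von Neumann Algebras}

We have used the following basic facts about a von Neumann algebra~$\sA$;
see~\cite{takesaki,paulsen}.
\begin{enumerate}
\item
$\sA$ can be represented as a $*$-subalgebra of some~$\sB(\sH)$ that equals
its bicommutant~$\sA''$. For an effect~$p$, the projection~$\ceil p$ then has
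as its range the closure of~$\sqrt p\,\sH$.
\item
For a projection $e\in\sA$, the set $e\sA e$ is a von Neumann subalgebra
of~$\sA$ with unit~$e$. The inclusion of a von Neumann subalgebra is a
multiplicative process. For $x\in\sA$ with $\|x\|\le1$, the map
$a\mapsto x^*ax$ is a process.
\item
The effects span~$\sA$. The spectral projections of a self-adjoint element
of~$\sA$ lie in~$\sA$, so the projections span a norm dense subspace.
\item
A positive linear map~$f$ between von Neumann algebras is bounded, with
$\|f\|=\|f(1)\|$.
\item
The states of~$\sA$ separate its elements, and every positive
functional~$\omega$ satisfies the Cauchy--Schwarz inequality
$|\omega(a^*b)|^2\le\omega(a^*a)\,\omega(b^*b)$.
\end{enumerate}

\end{document}
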